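\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the $n/(2\alpha-3/2)$ bound\\ for totally odd clique immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bustamante recently proved that every $n$-vertex graph with an edge and with
independence number at most $a$, where $a\ge2$, contains a totally odd strong
immersion of a clique of order $\lceil (n+a-1)/(2a-3/2)\rceil$ whose paths have
length at most $2a-1$. We give a short proof of the full statement. The case
$a=2$, which is the longest part of the original proof, becomes a pigeonhole
argument followed by a greedy choice of paths. One application of Menger's
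theorem then gives every $a\ge3$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $|G|$ for the number of vertices of $G$
and $\alpha(G)$ for its independence number. Call $M\subseteq V(G)$ an
\emph{$\ell$-branch set} if the pairs of vertices of $M$ can be joined by
pairwise edge-disjoint paths, each of odd length at most $\ell$ and with no
internal vertex in $M$. In other words, $M$ is the set of branch vertices of a
\emph{totally odd strong immersion} of $K_{|M|}$ with paths of length at most
$\ell$. We prove the main theorem of~\cite{B}.

\begin{theorem}[Bustamante]\label{main}
Let $a\ge2$ be an integer. Every $n$-vertex graph $G$ with at least one edge and
$\alpha(G)\le a$ has a $(2a-1)$-branch set of size
\[
 \left\lceil\frac{n+a-1}{2a-3/2}\right\rceil .
\]
\end{theorem}

\paragraph{Previous results.}
For $\alpha(G)=2$, Vergara~\cite{V} found a strong clique immersion of order
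$\lceil n/3\rceil$, and Gauthier, Le and Wollan~\cite{GLW} found a totally odd
strong one of order $2\lfloor n/5\rfloor$. For $\alpha(G)=a\ge3$, Bustamante,
Quiroz, Stein and Zamora~\cite{BQSZ} found a totally odd strong one of order
$n/(9a/4-O(\log a))-O(1)$. To our knowledge, Theorem~\ref{main} is the best
general bound for totally odd strong immersions, and~\cite{B} contains its only
previous proof. When $\alpha(G)=2$ and even paths are allowed, Dahlke~\cite{D}
obtained a weak immersion of $K_{\chi(G)}$, and Deng and Wu~\cite{DW} a strong
one. These two results do not control parity, and we do not use them.

\paragraph{What is new.}
The contribution is the proof, above all for $a=2$. Like~\cite{B}, we start from
the idea of~\cite{GLW}: delete an induced five-cycle, apply induction, and make
two vertices of the cycle into new branch vertices.

In~\cite{B} these two vertices are non-adjacent, and they compete for the
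non-branch vertices through which their paths run. The competition is resolved
by Hall's theorem and a comparison of three kinds of obstruction across the five
choices of the pair. That induction starts at $13$ vertices. The orders $5$,
$7$, $9$ and $12$ are treated separately, using a second extension lemma and an
analysis of maximal triangle-free graphs.

We take two \emph{adjacent} vertices of the cycle, and we use the fact that
there are about half as many non-branch vertices again as branch vertices. This
surplus lets each new branch vertex avoid a small set chosen by pigeonhole.
After that, the two can be served one after the other, by \emph{arbitrary}
injective assignments. Hall's theorem, the obstructions, the second extension
lemma and the analysis of small graphs all disappear. The two base cases are
read off the five-cycle.

For $a\ge3$ we follow the strategy of~\cite{BQSZ,B} and route through a maximum
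independent set by Menger's theorem. The gain here is one of presentation. The
separator itself splits $G$ into two graphs to which induction applies, so the
blow-up, cut criterion, counting identity and general recurrence of~\cite{B}
are not needed.

\paragraph{Conventions.}
The only outside result used for Theorem~\ref{main} is Menger's
theorem~\cite{M}: for any vertex sets $X,Y$ of a graph, either there are $m$
vertex-disjoint $X$--$Y$ paths, or some set of at most $m-1$ vertices meets all
$X$--$Y$ paths. A vertex of $X\cap Y$ counts as such a path.

Both inductions enlarge a branch set of a subgraph $G-D$ by vertices of $D$,
using only edges that meet $D$. These vertices and edges lie on none of the old
paths, so only the new paths need to be checked.

\section{Independence number two}

We say that a vertex \emph{misses} another vertex if the two are not adjacent.

\begin{proposition}\label{two}
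Let $m\ge2$ be an integer. If $\alpha(G)\le2$ and $|G|\ge\lfloor5m/2\rfloor$,
then $G$ has a $3$-branch set of size $m+1$.
\end{proposition}

\begin{proof}
We use induction on $m$. By deleting vertices and then edges, we may assume that
$|G|=\lfloor5m/2\rfloor$ and that $G$ is edge-minimal subject to
$\alpha(G)\le2$. Thus the ends of every edge have a common non-neighbour. We may
also assume that $G$ has no clique of size $m+1$. Then
\begin{equation}\label{clique}
 \text{the non-neighbours of any vertex form a clique, of size at most $m$.}
\end{equation}

\emph{The five-cycle.}
The complement $\overline G$ is triangle-free, and it is not bipartite because
$|G|>2m$. Let $w_1,w_2,w_3,w_4$ be consecutive vertices of a shortest odd cycle
of $\overline G$. This cycle is chordless and has length at least five, so
$w_1w_4\in E(G)$. A common non-neighbour of $w_1$ and $w_4$ in $G$ completes
$w_1w_2w_3w_4$ to a closed walk of length five in $\overline G$. As
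$\overline G$ is triangle-free, this walk is an induced five-cycle. The same
vertices induce a five-cycle $C=v_0v_1v_2v_3v_4$ in $G$; indices are taken
modulo $5$. By~\eqref{clique},
\begin{equation}\label{arc}
 \text{a vertex outside $C$ misses none, one, or two consecutive vertices of $C$.}
\end{equation}

Any three consecutive vertices of $C$ form a $3$-branch set of $C$. This settles
$m=2$. If $m=3$, take a vertex outside $C$. By~\eqref{arc} it is adjacent to
three consecutive vertices of $C$, and with them it forms a $3$-branch set of
size four.

\smallskip
\emph{Choosing two new branch vertices.}
Let $m\ge4$. Since $G-C$ has $\lfloor5(m-2)/2\rfloor$ vertices, it has a
$3$-branch set $M$ of size $m-1$. Put $W=V(G-C)\setminus M$ and
$r=\lfloor m/2\rfloor-1\ge1$. As $m\le 2r+3$,
\[
 |W|=m-3+r\le3r .
\]
By~\eqref{arc}, the five sets
\[
 Z_i=\{z\in W: z\text{ is adjacent to }v_{i+1}\text{ and misses }v_{i+2}\}
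\]
are pairwise disjoint, so at least one has size less than $r$. Suppose that
$|Z_{i+1}|>r$ whenever $|Z_i|<r$. Then at least three of the sets have size at
least $r$, and one of them is larger than $r$, contrary to $|W|\le3r$. So we may
rotate the labels to get
\[
 |Z_0|\le r-1\qquad\text{and}\qquad |Z_1|\le r .
\]
We show that $M\cup\{v_0,v_1\}$ is a $3$-branch set. For $i=0,1$ let
\[
 T_i=M\setminus N(v_i),\qquad S_i=(W\cap N(v_i))\setminus Z_i .
\]
By~\eqref{clique}, $v_i$ misses at most $m-2$ vertices outside $C$. Hence
\[
 |S_i|\ge |W|-(m-2-|T_i|)-|Z_i|=|T_i|+r-1-|Z_i| .
\]
We can therefore choose injections $f_0\colon T_0\to S_0$ and
$f_1\colon T_1\to S_1\cup\{v_2\}$. Any choice will do.

\smallskip
\emph{The paths from $v_1$.}
Let $u\in T_1$ and $z=f_1(u)$. Since $v_1$ misses $u$, $v_3$ and $v_4$, the
vertex $u$ is adjacent to both $v_3$ and $v_4$ by~\eqref{clique}. The vertex $z$
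is adjacent to at least one of them: this is clear if $z=v_2$, and a vertex of
$W$ that misses both lies in $Z_1$ by~\eqref{arc}. Join $v_1$ to $u$ by
$v_1zv_3u$ or $v_1zv_4u$.

\smallskip
\emph{The paths from $v_0$.}
Call an edge \emph{free} if it lies on none of the paths just chosen. All edges
at $v_0$ are free, and so are all edges from $v_2$ to $M\cup W$. Let $u\in T_0$
and $z=f_0(u)$. By~\eqref{clique}, $u$ is adjacent to $v_2$ and $v_3$.

If $z$ is adjacent to $v_2$, use the path $v_0zv_2u$, whose edges are free.

Otherwise $z$ also misses $v_1$, because $z\notin Z_0$. So $z$ lies on no path
from $v_1$, and by~\eqref{clique} both $zv_3$ and $zv_4$ are free edges. If
$u\notin T_1$, then $v_3u$ is free. If $u\in T_1$, then $v_3u$ and $v_4u$ are
both edges, and only one of them has been used. In either case one of
$v_0zv_3u$ and $v_0zv_4u$ is a path of free edges, and we use it.

\smallskip
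Two paths from the same $v_i$ are edge-disjoint, because each edge of a path
contains its $z$ or its $u$, and these lie on no other path from $v_i$. All
internal vertices lie in $W\cup\{v_2,v_3,v_4\}$, and every edge used meets $C$
and has an end outside $M\cup\{v_0,v_1\}$. The remaining new pairs, including
$v_0v_1$, are adjacent, and we join them by their edges.
\end{proof}

\section{Arbitrary independence number}

Put
\[
 b(a,m)=\Bigl(2a-\frac32\Bigr)m-a+1=(2m-1)(a-1)+\frac m2 .
\]

\begin{proposition}\label{all}
Let $a,m\ge2$ be integers. If $\alpha(G)\le a$ and $|G|>b(a,m)$, then $G$ has a
$(2a-1)$-branch set of size $m+1$.
\end{proposition}

\begin{proof}
Take a counterexample with $a+m$ minimum. An integer greater than
$b(2,m)=5m/2-1$ is at least $\lfloor5m/2\rfloor$, so $a\ge3$ by
Proposition~\ref{two}. By minimality $\alpha(G)=a$. Let $I$ be an independent
set of size $a$, and fix $x\in I$.

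The graph $G-I$ has a $(2a-1)$-branch set $M$ of size $m$. For $m\ge3$ this
follows from minimality, since $|G-I|>b(a,m)-a\ge b(a,m-1)$. For $m=2$ we have
$|G-I|>2a-2\ge a$, so $G-I$ has an edge.

Let $B$ be the bipartite graph on $V(G)$ formed by the edges that meet $I$. Let
$H$ be the graph on $V(G)\setminus I$ in which two vertices are adjacent if they
have a common neighbour in $I$.

Suppose that $H$ has $m$ vertex-disjoint $N_G(x)$--$M$ paths. Each contains
exactly one vertex $u$ of $M$; call it $P_u$. Then $B[I\cup V(P_u)]$ contains an
$x$--$u$ walk, and hence an $x$--$u$ path. This path alternates between $I$ and
its complement, so it has odd length at most $2a-1$. These $m$ paths have no
internal vertex in $M$, and they are edge-disjoint because they share no vertex
outside $I$. Thus $M\cup\{x\}$ is a $(2a-1)$-branch set, a contradiction.

By Menger's theorem, some $S\subseteq V(G)\setminus I$ with $|S|\le m-1$ meets
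all $N_G(x)$--$M$ paths of $H$. So $B-S$ has no path from $x$ to the non-empty
set $M\setminus S$. We may therefore partition $V(G)\setminus S$ into non-empty
sets $V_1,V_2$ with no edge of $B$ between them. Put $a_j=|I\cap V_j|$, so that
$a_1+a_2=a$. Every vertex outside $I$ has a neighbour in $I$, and hence
$a_1,a_2\ge1$. An independent set of $G[V_j]$ stays independent when
$I\setminus V_j$ is added to it, so $\alpha(G[V_j])\le a_j$.

If $a_j\ge2$, minimality gives $|V_j|\le b(a_j,m)$. If $a_j=1$, then $V_j$ is a
clique, so $|V_j|\le m=b(1,m)+m/2$. The latter case occurs at most once, since
$a\ge3$. Therefore
\[
 |G|\le (m-1)+b(a_1,m)+b(a_2,m)+\frac m2
     =(2m-1)(a-1)+\frac m2=b(a,m),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k=\lceil(n+a-1)/(2a-3/2)\rceil$. If $k\le2$, an edge suffices. Otherwise
$m=k-1\ge2$ satisfies $(2a-3/2)m<n+a-1$. This says that $n>b(a,m)$, so
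Proposition~\ref{all} applies.
\end{proof}

\section{The colouring bounds}

The proof of Theorem~\ref{main} is complete. For the reader's convenience we
also derive the two colouring bounds of~\cite{B}. The deductions are essentially
those of~\cite{B}, and the first goes back to Echeverr\'ia and
McDonald~\cite{EM}. It uses Gallai's theorem~\cite{G}: a vertex-critical graph
$G$ with $|G|\le2\chi(G)-2$ is the join of two non-empty graphs.

\begin{corollary}[Bustamante]
Let $a\ge2$ be an integer, let $G$ be non-empty with $\alpha(G)\le a$, and let
$m$ be the largest size of a $(2a-1)$-branch set of $G$. Then
$2\chi(G)\le b(a,m)+1$ and $\chi(G)\le3m\ln a$.
\end{corollary}

\begin{proof}
For the first bound use induction on $|G|$. If $m=1$, then $\chi(G)=1$ and the
bound holds. So let $m\ge2$, and assume, as we may, that $G$ is vertex-critical.
Proposition~\ref{all} gives $|G|\le b(a,m)$, so we are done unless
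$|G|\le2\chi(G)-2$. In that case $G$ is the join of two non-empty graphs. The
sizes $m_1,m_2$ of their largest $(2a-1)$-branch sets satisfy $m_1+m_2\le m$,
and so
\[
 2\chi(G)\le b(a,m_1)+b(a,m_2)+2=b(a,m_1+m_2)-a+3\le b(a,m)+1 .
\]

For the second bound, colour $G$ by repeatedly removing a maximum independent
set. Let $n_j$ be the number of vertices in colour classes of size at most $j$.
These vertices induce a graph with independence number at most $j$. Hence
$n_j\le(2j-1)m$ for $1\le j\le a$: this is immediate if $j=1$ or $m=1$, and
follows from Proposition~\ref{all} otherwise. The number of colours is
$\sum_{j=1}^a(n_j-n_{j-1})/j$, where $n_0=0$ and each of $n_1,\dots,n_a$ has a
positive coefficient. As $2\le3\ln2$, we get
\[
 \chi(G)\le m\Bigl(1+\sum_{j=2}^a\frac2j\Bigr)
 \le m\Bigl(2+2\ln\frac a2\Bigr)\le3m\ln a . \qedhere
\]
\end{proof}

\end{document}
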